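\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nae}{\nabla^{\varepsilon}}
\newcommand{\dve}{\operatorname{div}^{\varepsilon}}
\allowdisplaybreaks

\begin{document}

\title{Homogenization of the inhomogeneous incompressible Navier-Stokes system with a moving microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the macroscopic equations of a fine mixture of incompressible viscous fluids whose microstructure is carried by the flow. The initial density and viscosity are locally periodic at scale $\e$ and may jump across smooth interfaces. Their contrast and the volume fractions are arbitrary, and the mixture is set in motion from rest by a smooth force. We prove that strong solutions exist on a time interval independent of $\e$, and that they converge to a micro-macro model whose viscosity is anisotropic and depends on the history of the strain. The two-scale description of the velocity gradient and of the pressure is accurate to $O(\e)$ in $L^\infty$, for as long as the limit solution is regular. To our knowledge, this is the first derivation in dimension $n\ge2$ of an effective viscosity for a non-dilute mixture in which the flow moves and deforms the microstructure.
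\begin{description}
\item[Keywords] Inhomogeneous Navier-Stokes system; homogenization; emulsions; Lagrangian coordinates
\item[MSC:] 35Q30, 35B27, 76M50, 76T06
\end{description}
\end{abstract}

\section{Introduction}

This article concerns the limit $\e\to0$ in the following system, posed on $\T^n=\mathbb R^n/\mathbb Z^n$ with $n\ge2$:
\begin{equation}\label{NS}
\left\{\begin{array}{r}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv(\mu(\rho)D(u))+\nabla\pi=\rho f,\\
\dv u=0,\\
\rho_{|t=0}=\varrho(x,x/\e),\quad u_{|t=0}=0.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\pi$. We write $(\nabla u)_{ij}=\partial_ju_i$ and $D(u)=\nabla u+\nabla u^T$. The law $\mu$ is smooth and positive, the force $f$ is smooth on $\mathbb R\times\T^n$ and vanishes for $t\le0$, and $1/\e$ is an integer. A smooth hypersurface $\Gamma$ divides the cell $Y=\mathbb R^n/\mathbb Z^n$ into two open sets $Y_\pm$, and the profile $\varrho$ is positive and smooth on each of $\T^n\times\overline{Y_\pm}$. We set $\mu_0=\mu(\varrho)$ and denote averages over $Y$ by $\langle\cdot\rangle$. If $\varrho$ is constant on each side, \eqref{NS} is the free boundary problem for a periodic emulsion without surface tension. We ask whether its strong solutions live for a time independent of $\e$, and which equations their limit satisfies.

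Weak solutions were constructed by Nouri and Poupaud \cite{NP} and by Lions \cite{Lions}. Their energy is bounded uniformly in $\e$, but this does not identify the limit of $\mu(\rho)D(u)$, a product of two oscillating factors. The difficulty disappears when $\mu$ is constant. In that case even the strong theory needs only bounds on the density, see Hao, Shao, Wei and Zhang \cite{HSWZ}. For variable viscosity, strong solutions are known for continuous densities of critical regularity \cite{Burtea} and for regular interfaces \cite{DS,PS}. The lifespan given by these results depends on the regularity of the density or of the interface, which degenerates as $\e\to0$.

The effective viscosity of a \emph{given} microstructure is well understood. After the work of Taylor \cite{Taylor} and Batchelor \cite{Batchelor}, homogenization theorems were proved for periodic emulsions \cite{LV}, for periodic Stokes systems \cite{GS} and for random suspensions \cite{DG}. A flow, however, changes its own microstructure, and hence its own viscosity. L\'evy and Sanchez-Palencia \cite{LSP} described this coupling for periodic suspensions by formal expansions. The rigorous derivations that we know of concern dilute regimes \cite{HS,Duerinckx}, or keep the interface frozen in the constitutive law \cite{Panchenko}. For compressible mixtures, averaged models have been justified in one dimension \cite{Serre,BH,BBL}, and in higher dimension when the viscosity is constant \cite{Hillairet}. Evolving microstructures have also been homogenized in reaction-diffusion problems, where the grains stay spherical \cite{WP,GP}.

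Our purpose is to solve the coupled problem for \eqref{NS}
\begin{itemize}
\item in every dimension, for arbitrary volume fractions and arbitrary density and viscosity ratios,
\item with no constraint on the shapes that the inclusions take as they deform,
\item on the whole lifespan of the limit solution.
\end{itemize}

The limit consists of the macroscopic equations
\begin{equation}\label{macro}
\left\{\begin{array}{r}
\partial_t\bar\rho+\dv(\bar\rho u)=0,\qquad\dv u=0,\\
\partial_t(\bar\rho u)+\dv(\bar\rho u\otimes u)-\dv(\mathbb AD(u))+\nabla p=\bar\rho f,\\
\bar\rho_{|t=0}=\langle\varrho\rangle,\quad u_{|t=0}=0,
\end{array}\right.
\end{equation}
coupled with the motion of a cell attached to each particle. Let $X$ be the flow of $u$. The cell of the particle $x$ is deformed by the map $\Theta(t,x,y)=\nabla X(t,x)y+\chi(t,x,y)$, where $\chi$ is periodic in $y$, $\langle\chi\rangle=0$ and $\chi_{|t=0}=0$. Its current viscosity $\nu=\mu_0(x,\Theta^{-1}(t,x,z))$ is periodic in $z$ for the lattice $\nabla X(t,x)\mathbb Z^n$. The coupling is
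\begin{equation}\label{micro}
\left\{\begin{array}{r}
-\dv_z(\nu D(w))+\nabla_zq=0,\qquad\dv_zw=0,\\
w-\nabla u(t,X)z\text{ and }q\text{ are periodic for this lattice},\\
\partial_t\Theta=w\circ\Theta,\qquad(\mathbb AD(u))(t,X)=\langle(\nu D(w))\circ\Theta\rangle.
\end{array}\right.
\end{equation}
Strong solutions of \eqref{NS} and regular solutions of \eqref{macro}--\eqref{micro} are defined below through their Lagrangian forms. Pressures are always understood up to a function of time.

\begin{theorem}\label{T1}
System \eqref{macro}--\eqref{micro} has a unique maximal regular solution, on an interval $[0,T^*)$ with $T^*>0$. For every $T<T^*$ there are $\e_0,C>0$ such that, for $\e\le\e_0$, System \eqref{NS} has a unique strong solution on $[0,T]$, and
\[
\|u^\e-u\|_{L^\infty((0,T)\times\T^n)}\le C\e,\qquad\|\nabla u^\e\|_{L^\infty((0,T)\times\T^n)}\le C.
\]
Moreover, $\rho^\e\rightharpoonup\bar\rho$ and $\mu(\rho^\e)D(u^\e)-\pi^\e\Id\rightharpoonup\mathbb AD(u)-p\,\Id$ weakly-$*$ in $L^\infty$.
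\end{theorem}

Following \cite{DM,Burtea}, we work in Lagrangian coordinates, where the oscillating coefficients do not move. For matrices $F,G$ and a scalar $P$, set
\[
S_F(G,P)=\big(\mu_0(GF^{-1}+F^{-T}G^T)-P\,\Id\big)\cof F,\qquad\cof F=(\det F)F^{-T}.
\]
With $\varrho$ and $\mu_0$ evaluated at $(x,x/\e)$, System \eqref{NS} becomes
\begin{equation}\label{NSL}
\left\{\begin{array}{r}
\varrho\,\partial_t^2X^\e-\dv S_{\nabla X^\e}(\nabla\partial_tX^\e,P^\e)=\varrho f(t,X^\e),\\
\det\nabla X^\e=1,\\
X^\e_{|t=0}=x,\quad\partial_tX^\e_{|t=0}=0.
\end{array}\right.
\end{equation}
A distributional solution is called \emph{strong} if each $X^\e(t)$ is a bi-Lipschitz homeomorphism and $\partial_tX^\e$, $\nabla\partial_tX^\e$, $\partial_t^2X^\e$, $P^\e$ are bounded. The Lagrangian form of the limit has the unknowns $X(t,x)$, $\chi(t,x,y)$ and $\Pi(t,x,y)$:
\begin{equation}\label{LIM}
\left\{\begin{array}{r}
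F_0=\nabla X+\nabla_y\chi,\qquad\Sigma=S_{F_0}(\partial_tF_0,\Pi),\\
\det F_0=1,\qquad\dv_y\Sigma=0,\\
\langle\varrho\rangle\partial_t^2X-\dv_x\langle\Sigma\rangle=\langle\varrho\rangle f(t,X).
\end{array}\right.
\end{equation}
Divergences are taken in the sense of distributions, so they include the transmission conditions on $\Gamma$. By contrast, $H^k$ and $C^k$ denote \emph{piecewise} spaces on
\[
\mathcal O=(-1,T)\times\T^n\times(Y_+\cup Y_-),
\]
with regularity up to each side of $\Gamma$. A function is \emph{causal} if it vanishes for $t\le0$. A solution of \eqref{LIM} is \emph{regular} on $[0,T]$ if $X-x$, $\chi$ and $\Pi$ are causal and belong to $C^{n+7}$, $\chi$ is continuous across $\Gamma$, and $\langle\chi\rangle=0$. We deduce Theorem \ref{T1} from the following more precise statement.

\begin{theorem}\label{T2}
System \eqref{LIM} has a regular solution on $[0,T]$ for some $T>0$, and it has at most one on any such interval. If it has one on $[0,T]$, then for $\e$ small enough \eqref{NSL} has a unique strong solution on $[0,T]$, and
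\begin{equation}\label{error}
|X^\e-X|+|\partial_tX^\e-\partial_tX|+|\nabla X^\e-F_0|+|\nabla\partial_tX^\e-\partial_tF_0|+|P^\e-\Pi|\le C\e
\end{equation}
almost everywhere in $(0,T)\times\T^n$, where $F_0$ and $\Pi$ are evaluated at $(t,x,x/\e)$.
\end{theorem}

\begin{remark}
By \eqref{error}, the inclusions do not collide, and each of them has the shape predicted by $\e\Theta$ up to a translation and an error $O(\e^2)$. Section \ref{layers} gives examples with arbitrarily long times and large strains. The hypotheses do restrict the scope. We do not treat random arrangements, rigid particles or surface tension, and the smooth start from rest excludes an initial layer. We do not claim that $T^*=\infty$ in general.
\end{remark}

We look for the flow in the form $x+\xi(t,x,x/\e)$, treating $y=x/\e$ as an independent variable. The gradient then becomes $\nae=\nabla_x+\e^{-1}\nabla_y$, and the divergence becomes $\dve$. A \emph{displacement} is a causal field $\xi\in C^1$ which is continuous across $\Gamma$, and we associate with it $F=\Id+\nae\xi$. We are led to the linear system
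\begin{equation}\label{Stokes}
\left\{\begin{array}{r}
\varrho\,\partial_tU-\dve S_F(\nae U,P)=h+\dve\Phi,\\
\cof F:\nae U=g=\dve R,
\end{array}\right.
\end{equation}
where all unknowns and data are causal and $U$ is continuous across $\Gamma$. This system decouples along the \emph{fibres} $\{y=x/\e+\omega\}$, $\omega\in Y$, each of which is a copy of $\T^n$.

We distinguish the slow derivatives $Z=(\partial_t,\nabla_x)$ from the piecewise fast derivatives $\Lambda=\e\nae=\nabla_y+\e\nabla_x$. For $\gamma\ge1$, set
\[
\|b\|_k=\sum_{|\alpha|+|\beta|\le k}\gamma^{k-|\alpha|-|\beta|}\|e^{-\gamma t}Z^\alpha\Lambda^\beta b\|_{L^2(\mathcal O)},
\]
and let $|b|_k$ be the part of this sum with $\beta=0$. For fixed $\gamma$, the norm $\|\cdot\|_k$ is equivalent to that of $H^k$, uniformly in $\e$. Solutions and data are measured by
\begin{align*}
\mathcal N_k(U,P)&=\gamma^{1/2}\|U\|_k+\|\nae U\|_k+\gamma^{1/2}\|P\|_{k-1}+\|\Lambda P\|_{k-1},\\
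\mathcal D_k&=\gamma^{-1/2}\|(h,\partial_tR)\|_k+\|(\Phi,g)\|_k.
\end{align*}

\begin{theorem}\label{T3}
Let $s\ge n+3$ be an integer and let $M,T_0\ge1$. There are positive constants $\delta_1,\gamma_1,C$, independent of $\e$ and of $T\le T_0$, with the following property. Let $\xi_a$ be a displacement whose matrix $F_a$ satisfies $\det F_a\ge\frac12$ and $\|F_a\|_{C^{s+2}}\le M$. Let $\xi\in C^\infty$ be a displacement with
\[
\|(F-F_a,\partial_tF-\partial_tF_a)\|_{H^s}\le\delta_1.
\]
\begin{enumerate}
\item If $U,\nae U,P\in C^{s+1}$ solve \eqref{Stokes} and $P$ has zero mean on every fibre, then
\begin{equation}\label{main}
\mathcal N_k(U,P)\le C\mathcal D_k\qquad\text{for }k\in\{s-1,s\},\ \gamma\ge\gamma_1.
\end{equation}
\item If $h\in C^\infty$ and $\Phi=R=0$, then \eqref{Stokes} has a solution in $C^\infty$.
\end{enumerate}
\end{theorem}

Our overall scheme, a linear Stokes estimate followed by a fixed point, follows Burtea \cite{Burtea}, and our commutator argument resembles his. He removed the smallness of the coefficients in the Lagrangian Stokes system by observing that the pressure, and the compressible part of the viscous term, couple to the velocity only through commutators. After a splitting of the coefficients into a regular part and a small one, these commutators have lower order. Our coefficients are not regular at the macroscopic scale, but the slow derivatives do not see their oscillations. When $Z^\alpha$ is applied to \eqref{Stokes}, the pressure $Z^\alpha P$ drops out of the energy balance. There remain $[Z^\alpha,\cof F]P$ and the compressible part of $Z^\alpha U$, which is also a commutator. Both have lower order, uniformly in $\e$. Fast derivatives are then recovered cell by cell, by splitting $F$ into $F_a$ and a small remainder.

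We borrow several other tools. The doubling of variables and the passage from approximate to exact solutions are standard in geometric optics \cite{JMR,Gues}. The treatment of the divergence constraint is adapted from Danchin and Mucha \cite{DM}. A Lagrangian two-scale ansatz was used for the Euler equations in \cite{HYR}.

Section \ref{S2} contains the proof of Theorem \ref{T3}. Theorems \ref{T2} and \ref{T1} are proved in Section \ref{S3}. The Appendix collects the product estimates and the facts on changes of variables that we use.

\section{The Stokes system with oscillating coefficients}\label{S2}

\subsection{Energy and pressure estimates}

We first work on a single fibre. In this subsection, functions depend on $(t,x)$ only, and $\|b\|=\|e^{-\gamma t}b\|_{L^2((0,T)\times\T^n)}$. We consider bi-Lipschitz homeomorphisms $X(t)$ of $\T^n$ such that $F=\nabla X$ satisfies
\[
J=\det F>0,\qquad|F|+|F^{-1}|+|\partial_tF|\le M.
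\]
The coefficients $\varrho$ and $\mu_0$ are measurable, independent of time, with values in $[1/M,M]$. Constants depend only on $n$ and $M$.

\begin{proposition}\label{lift}
Let $g=\dv R$. There is a field $W$, depending linearly on $R$ at each time, such that $\cof F:\nabla W=g$ and
\[
\|W\|_{L^2}\le C\|R\|_{L^2},\qquad\|\nabla W\|_{L^2}\le C\|g\|_{L^2},\qquad\|\partial_tW\|_{L^2}\le C\|(R,\partial_tR)\|_{L^2}.
\]
\end{proposition}

\begin{proof}
The function $(g/J)\circ X^{-1}$ has zero mean. Solve $\Delta\psi=(g/J)\circ X^{-1}$ and put $W=(\nabla\psi)\circ X$. By \eqref{piola}, $\cof F:\nabla W=g$. The second bound follows from $\|\nabla^2\psi\|_{L^2}=\|\Delta\psi\|_{L^2}$. Next, $W=F^{-T}\nabla\phi$, where $\phi=\psi\circ X$ solves
\[
\dv(JF^{-1}F^{-T}\nabla\phi)=\dv R.
\]
The matrix in this equation is uniformly elliptic and Lipschitz in time. The $L^2$ estimates for the equation and for its time derivative give the other two bounds.
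\end{proof}

The parameter $\kappa$ in the next statement will serve to construct solutions.

\begin{proposition}\label{base}
Let $\kappa\ge0$. Suppose that $U,\nabla U,\partial_tU,P\in L^2$, that $P$ has zero mean in $x$, that $U$ and $R$ vanish at $t=0$, and that
\[
\varrho\,\partial_tU-\dv S_F(\nabla U,P)=h+\dv\Phi,\qquad\cof F:\nabla U+\kappa P=g=\dv R.
\]
Then, for $\gamma\ge1$,
\begin{align}
\gamma^{1/2}\|U\|+\|\nabla U\|&\le C\big(\gamma^{-1/2}\|(h,\partial_tR)\|+\|(\Phi,g)\|\big),\label{b1}\\
\|P\|&\le C\|(\partial_tU,\nabla U,h,\Phi)\|.\label{b2}
\end{align}
\end{proposition}

\begin{proof}
Take $W$ from Proposition \ref{lift} and set $V=U-W$, so that $\cof F:\nabla V=-\kappa P$. With $\tilde V=V\circ X^{-1}$, Korn's inequality on the torus gives
\begin{equation}\label{korn}
\int S_F(\nabla V,0):\nabla V=\frac12\int(\mu_0\circ X^{-1})|D(\tilde V)|^2\ge c\int|\nabla V|^2.
\end{equation}
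Test the equation with $e^{-2\gamma t}V$. The pressure contributes $\kappa\|P\|^2\ge0$, and therefore
\[
\gamma\|V\|^2+\|\nabla V\|^2\le C\|(h,\partial_tW)\|\,\|V\|+C\|(\Phi,\nabla W)\|\,\|\nabla V\|.
\]
By \eqref{hardy} we have $\gamma\|R\|\le\|\partial_tR\|$. Hence $\gamma\|W\|+\|\partial_tW\|\le C\|\partial_tR\|$, while $\|\nabla W\|\le C\|g\|$. This proves \eqref{b1}.

For \eqref{b2}, apply Proposition \ref{lift} at a fixed time to $\nabla\Delta^{-1}P$. We obtain a field $W'$ with $\cof F:\nabla W'=P$ and $\|W'\|_{H^1}\le C\|P\|_{L^2}$. Testing the equation with $W'$ gives the result.
\end{proof}

\subsection{Regularity at the scale of the cell}

We recall the local regularity theorem for the Stokes transmission problem \cite{ADN,DS,PS}. Let $m\ge1$, let $\mathcal S$ be a $C^{m+2}$ hypersurface, and let $\nu>0$ be $C^{m+1}$ up to each side of $\mathcal S$. If $(w,q)\in H^1\times L^2$ solves
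\[
-\dv(\nu D(w))+\nabla q=h+\dv\Phi,\qquad\dv w=g
\]
in a ball $B_2$, then
\begin{equation}\label{ADN}
\|(\nabla w,q)\|_{H^m(B_1\setminus\mathcal S)}\le C\big(\|(\nabla w,q)\|_{L^2(B_2)}+\|h\|_{H^{m-1}(B_2\setminus\mathcal S)}+\|(\Phi,g)\|_{H^m(B_2\setminus\mathcal S)}\big).
\end{equation}
The left-hand side is finite whenever the right-hand side is. The constant depends only on $m$, $n$ and bounds for $\nu$, $1/\nu$ and the local charts of $\mathcal S$.

For a function of $(x,y)$, we write $[b]_m=\sum_{|\beta|\le m}\|\Lambda^\beta b\|_{L^2}$.

\begin{proposition}\label{cell}
Let $m\ge1$, and let $F_a$ be associated with a displacement and satisfy $\det F_a\ge\frac14$ and $\|F_a\|_{C^{m+2}}\le M$. Suppose that, at some fixed time, $G=\nae U$ and $P$ are in $L^2$ and
\[
-\dve S_{F_a}(G,P)=h+\dve\Phi,\qquad\cof F_a:G=g.
\]
Then, with $C$ independent of $\e$,
\[
[(G,P)]_m\le C\big([(G,P)]_0+[h]_{m-1}+[(\Phi,g)]_m\big).
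\]
\end{proposition}

\begin{proof}
Fix a fibre and let $X_\omega(x)=x+\xi_a(x,x/\e+\omega)$. This map is a homeomorphism by Proposition \ref{homeo}. Use the variable $z=X_\omega(x)/\e$. As a function of $x/\e$, it has gradient $F_a$, and its higher derivatives are the $\Lambda^\beta F_a$. It is thus bi-Lipschitz and piecewise $C^{m+3}$, uniformly in $\e$ and $\omega$. In particular, the image of the interface has uniformly bounded charts.

By \eqref{piola}, the pair $(U/\e,P)$ solves the transmission problem above in the variable $z$. Its data are $\e h/J$, $\Phi F_a^T/J$ and $g/J$, where $J=\det F_a$. We square \eqref{ADN}, sum over a covering by unit balls with bounded overlap, return to the variable $x$, and integrate over $\omega$.
\end{proof}

\subsection{The proof of Theorem \ref{T3}}

We take $\delta_1$ so small that $\det F\ge\frac14$. By Proposition \ref{homeo}, Proposition \ref{base} then applies on each fibre with uniform constants, and its estimates may be integrated over $\omega$. The coefficients of $S_F$ and the matrices $\cof F$ and $\partial_t\cof F$ are bounded in $H^s$. We write $G=\nae U$.

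\subsubsection{The estimate}

Translations in $(t,x)$ preserve the interface and commute with $\nae$ and with averaging over fibres. Hence $Z^\alpha P$ has zero mean on the fibres, and $(Z^\alpha U,Z^\alpha P)$ solves \eqref{Stokes} with the data
\begin{equation}\label{comm}
\begin{aligned}
h_\alpha&=Z^\alpha h-[Z^\alpha,\varrho]\partial_tU,&\Phi_\alpha&=Z^\alpha\Phi+[Z^\alpha,S_F](G,P),\\
R_\alpha&=Z^\alpha R-[Z^\alpha,\cof F^T]U,&g_\alpha&=Z^\alpha g-[Z^\alpha,\cof F]:G.
\end{aligned}
\end{equation}
The identity $g_\alpha=\dve R_\alpha$ follows from \eqref{piola}. Note also that
\[
\partial_tR_\alpha=Z^\alpha\partial_tR-[Z^\alpha,\partial_t\cof F^T]U-[Z^\alpha,\cof F^T]\partial_tU.
\]
Apply \eqref{b1} for $|\alpha|\le k$ with the weight $\gamma^{k-|\alpha|}$, and \eqref{b2} for $|\alpha|\le k-1$ with the weight $\gamma^{k-1-|\alpha|}$. The commutator estimate \eqref{commut} yields
\begin{align}
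\gamma^{1/2}|U|_k+|G|_k&\le C\big(\mathcal D_k+\|U\|_k+\|(G,P)\|_{k-1}\big),\label{ea}\\
|P|_{k-1}&\le C\big(\gamma^{-1/2}\mathcal D_k+\|U\|_k+\|G\|_{k-1}+\|P\|_{k-2}\big).\label{eb}
\end{align}
The essential point is that \eqref{ea} involves only $k-1$ derivatives of the pressure.

To estimate the fast derivatives, we rewrite \eqref{Stokes} as
\begin{align*}
-\dve S_{F_a}(G,P)&=h-\varrho\,\partial_tU+\dve\big(\Phi+(S_F-S_{F_a})(G,P)\big),\\
\cof F_a:G&=g+(\cof F_a-\cof F):G.
\end{align*}
For $m\ge1$ and $|\alpha|+m\le k$, we apply $Z^\alpha$ and use Proposition \ref{cell}. We then take the weighted $L^2$ norm in time and multiply by $\gamma^{k-|\alpha|-m}$. Together, the left-hand sides control $\|\Lambda(G,P)\|_{k-1}$. On the right, we use the following three facts.
\begin{itemize}
\item The term $[Z^\alpha(G,P)]_0$ and the commutators with the coefficients of $S_{F_a}$ and with $\cof F_a$ contribute at most $C\|(G,P)\|_{k-1}$.
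\item The terms $h$, $\varrho\,\partial_tU$, $\Phi$ and $g$ contribute at most $C(\mathcal D_k+\|U\|_k)$.
\item The remaining terms have the form $b=c\cdot(G,P)$, with $\|c\|_{H^s}\le C\delta_1$. They contribute $C(\|b\|_{k-1}+\|\Lambda b\|_{k-1})$. By \eqref{product}, this is at most $C\delta_1(\|(G,P)\|_{k-1}+\|\Lambda(G,P)\|_{k-1})$.
\end{itemize}
For $\delta_1$ small, independently of $\gamma$, we conclude that
\begin{equation}\label{ec}
\|\Lambda(G,P)\|_{k-1}\le C\big(\mathcal D_k+\|U\|_k+\|(G,P)\|_{k-1}\big).
\end{equation}

Set $B=\mathcal D_k+\gamma^{-1/2}\mathcal N_k(U,P)$. By \eqref{hardy}, the right-hand sides of \eqref{ea} and \eqref{ec} are at most $CB$. Since $\|b\|_j\le|b|_j+C\|\Lambda b\|_{j-1}$, we first obtain
\[
\|G\|_k+\|\Lambda P\|_{k-1}\le CB.
\]
As $\Lambda U=\e G$, we then have
\[
\gamma^{1/2}\|U\|_k\le\gamma^{1/2}|U|_k+C\gamma^{-1/2}\|G\|_k\le CB.
\]
Inserting this in \eqref{eb} gives
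\[
\gamma^{1/2}\|P\|_{k-1}\le\gamma^{1/2}|P|_{k-1}+C\gamma^{-1/2}\|\Lambda P\|_{k-1}\le CB.
\]
Thus $\mathcal N_k\le C\mathcal D_k+C\gamma^{-1/2}\mathcal N_k$, which is \eqref{main} when $\gamma$ is large.

\subsubsection{Existence}

Here $\e$ is fixed, and constants may depend on any norm of $F$ and $h$. For $\kappa>0$, replace the constraint by $P=-\kappa^{-1}\cof F:\nae U$. This pressure has zero mean on the fibres. By \eqref{korn}, the resulting problem is a coercive parabolic equation in
\[
\mathcal V=\{U\in L^2(\T^n\times Y):\nae U\in L^2\}.
\]
It has a unique causal solution in $L^2(0,T;\mathcal V)$, see \cite{LM}. The coefficients and the causal source are smooth in $(t,x)$. Difference quotients, first in $t$ and then in $x$, therefore show that $Z^\alpha U\in L^2(0,T;\mathcal V)$ for all $\alpha$.

The pair $(Z^\alpha U,Z^\alpha P)$ satisfies the system of Proposition \ref{base}, with the same $\kappa$ and the data \eqref{comm}. As the coefficients are smooth, Leibniz' formula gives $\gamma^{j-|\alpha|}\|[Z^\alpha,a]b\|_0\le C|b|_{j-1}$ for $|\alpha|\le j$. Consequently, \eqref{ea} and \eqref{eb} hold for every $k\ge2$ with $|\cdot|$ in place of $\|\cdot\|$, uniformly in $\kappa$. For $\gamma$ large, depending on $k$, they bound $|(U,G)|_k+|P|_{k-1}$ uniformly in $\kappa$. Letting $\kappa\to0$ along a subsequence, we obtain a solution of \eqref{Stokes} with $Z^\alpha(U,G,P)\in L^2$ for all $\alpha$.

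Finally, apply Proposition \ref{cell}, with $F_a=F$, to the equations for $(Z^\alpha U,Z^\alpha P)$. An induction on $m$, and for each $m$ on $|\alpha|$, shows that $[Z^\alpha(G,P)]_m\in L^2(0,T)$. Since $\Lambda U=\e G$, the solution belongs to every $H^k$. This proves Theorem \ref{T3}. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}

\subsection{From approximate to exact solutions}

For a displacement $\xi$, consider the system
\begin{equation}\label{Sxi}
\varrho\,\partial_tU-\dve S_F(\nae U,P)=\varrho f(t,x+\xi),\qquad\cof F:\nae U=0.\tag{$\mathcal S_\xi$}
\end{equation}
If $U=\partial_t\xi$, the second equation reads $\partial_t\det F=0$. The restriction of $(x+\xi,P)$ to the fibre $\omega=0$ then solves \eqref{NSL}.

\begin{proposition}\label{shadow}
Let $s\ge n+3$ and $M,T_0\ge1$. There are $\delta_0,C>0$, independent of $\e$ and of $T\le T_0$, such that the following holds. Let $\xi_a$ be a displacement and $P_a$ a causal function, with $\det F_a\ge\frac12$ and $\|(\xi_a,F_a,P_a)\|_{C^{s+2}}\le M$. Suppose that $U_a=\partial_t\xi_a$ satisfies
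\begin{align*}
\varrho\,\partial_tU_a-\dve S_{F_a}(\nae U_a,P_a)-\varrho f(t,x+\xi_a)&=h_a+\dve\Phi_a,\\
\cof F_a:\nae U_a&=g_a=\dve R_a,
\end{align*}
with causal errors such that $\|(h_a,\partial_tR_a,\Phi_a,g_a)\|_{H^s}\le\delta$, where $0<\delta\le\delta_0$. Then there is a displacement $\xi$ and a causal $P$ such that $(U,P)=(\partial_t\xi,P)$ solves \eqref{Sxi} and
\begin{equation}\label{close}
\|(U-U_a,\nae U-\nae U_a)\|_{H^s}+\|P-P_a\|_{H^{s-1}}\le C\delta.
\end{equation}
\end{proposition}

\begin{proof}
We begin by comparing two systems. If $(U,P)$ solves \eqref{Sxi} and $(U',P')$ solves $(\mathcal S_{\xi'})$, their difference solves \eqref{Stokes} with
\begin{equation}\label{diff}
\begin{aligned}
h&=\varrho\big(f(t,x+\xi)-f(t,x+\xi')\big),&\Phi&=(S_F-S_{F'})(\nae U',P'),\\
R&=(\cof F'-\cof F)^TU',&g&=(\cof F'-\cof F):\nae U'.
\end{aligned}
\end{equation}
Put $V=\partial_t\xi-\partial_t\xi'$ and $\mathcal M_k(V)=\|V\|_k+\|\nae V\|_k$. By \eqref{hardy},
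\[
\|(\xi-\xi',F-F')\|_k\le C\gamma^{-1}\mathcal M_k(V).
\]
Each term of \eqref{diff} is the product of $\xi-\xi'$ or $F-F'$ with a smooth function of the other quantities. The same is true of $\partial_tR$, except for one term proportional to $\nae V$, and $\partial_tR$ carries the factor $\gamma^{-1/2}$ in $\mathcal D_k$. So \eqref{product} shows that the data \eqref{diff} satisfy
\begin{equation}\label{diffest}
\mathcal D_k\le C\gamma^{-1/2}\mathcal M_k(V),\qquad k\in\{s-1,s\}.
\end{equation}
The constant is independent of $\gamma$. It depends on a lower bound for $\det F$ and $\det F'$, and on the $H^k$ norms of $\xi$, $\xi'$, $F$, $F'$, $\partial_tF$, $\partial_tF'$, $U'$, $\partial_tU'$, $\nae U'$ and $P'$.

Choose a displacement $\xi^0\in C^\infty$ with $\mathcal M_s(\partial_t\xi^0-U_a)\le\delta$. To obtain one, delay $\xi_a$ slightly in time, regularize it on each side of $\Gamma$, and subtract a lifting of the resulting small jump. Given $\xi^j$, Theorem \ref{T3} provides a smooth solution $(U^{j+1},P^{j+1})$ of $(\mathcal S_{\xi^j})$, and we set $\xi^{j+1}=\int_0^tU^{j+1}$. Adding to $P^{j+1}$ a function which is constant on each fibre does not affect the equation. We use this to make $P^{j+1}-P_a$ have zero mean on the fibres. The function added is $C^{s+2}$, because translations in $x$ act transitively on the fibres.

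Suppose that the iterates up to rank $j$ are within distance $\min(\delta_1,1)$ of the approximate solution, in the norms of \eqref{close} and in the norm required by Theorem \ref{T3}. The pair $(U^{j+1}-U_a,P^{j+1}-P_a)$ solves \eqref{Stokes} with the data \eqref{diff} for $(\xi,\xi')=(\xi^j,\xi_a)$, minus the errors. Thus \eqref{main} and \eqref{diffest} give
\begin{equation}\label{high}
\mathcal N_s(U^{j+1}-U_a,P^{j+1}-P_a)\le C_1\gamma^s\delta+C_1\gamma^{-1/2}\mathcal M_s(\partial_t\xi^j-U_a).
\end{equation}
The functions $\partial_tU^j$ and $P^j$ are bounded in $H^{s-1}$. For $j\ge2$, the same argument applied to $(\xi^j,\xi^{j-1})$ therefore gives
\begin{equation}\label{low}
\mathcal N_{s-1}(U^{j+1}-U^j,P^{j+1}-P^j)\le C_1\gamma^{-1/2}\mathcal M_{s-1}(U^j-U^{j-1}).
\end{equation}
Here $C_1\ge1$ does not depend on $\gamma$. Fix $\gamma\ge\max(\gamma_1,4C_1^2)$. Since $\mathcal M_k\le\mathcal N_k$, the left-hand side of \eqref{high} stays below $2C_1\gamma^s\delta$. The corresponding unweighted norms are at most $Ce^{\gamma T_0}\gamma^s\delta$, so the induction hypothesis persists if $\delta_0$ is small. By \eqref{low}, the sequence converges for $\mathcal N_{s-1}$. Its limit solves the nonlinear problem and inherits the bound \eqref{close}.
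\end{proof}

As $\mathcal O$ has dimension $2n+1$, the functions $U$, $\partial_tU$, $\nae U$ and $P$ just constructed are piecewise $C^1$. The weak form of \eqref{Sxi} holds on almost every fibre, hence on every fibre by continuity. In view of Proposition \ref{homeo}, the fibre $\omega=0$ carries a strong solution of \eqref{NSL}.

\subsection{The two-scale approximation}

Let $(X,\chi,\Pi)$ be a regular solution of \eqref{LIM} on $[0,T]$. Take $s=n+3$ and
\[
\xi_a=X-x+\e\chi,\qquad P_a=\Pi,\qquad\text{so that}\qquad F_a=F_0+\e\nabla_x\chi.
\]
These functions are bounded in $C^{s+2}$, and $\det F_a\ge\frac12$ for $\e$ small. We check that the errors in Proposition \ref{shadow} are $O(\e)$ in $H^s$.

For the momentum equation, consider
\[
r=\varrho\big(\partial_t^2X-f(t,X)\big)-\dv_x\Sigma\in C^{s+1}.
\]
The last equation of \eqref{LIM} says that $\langle r\rangle=0$. Set $\Psi=\nabla_y\Delta_y^{-1}r$. Elliptic regularity for the Laplace transmission problem gives $\Psi\in H^{s+1}$, and
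\[
r=\dv_y\Psi=\dve(\e\Psi)-\e\dv_x\Psi.
\]
Since $\dv_y\Sigma=0$, we have $\dve\Sigma=\dv_x\Sigma$. We may thus take
\begin{align*}
h_a&=\e\varrho\,\partial_t^2\chi-\varrho\big(f(t,X+\e\chi)-f(t,X)\big)-\e\dv_x\Psi,\\
\Phi_a&=\e\Psi+S_{F_0}(\partial_tF_0,\Pi)-S_{F_a}(\partial_tF_a,\Pi).
\end{align*}
Both are $O(\e)$ in $H^s$.

For the constraint, $g_a=\partial_t(\det F_a-\det F_0)$ is $O(\e)$ in $H^s$. It remains to write it as the divergence of a small field. The determinant is a null Lagrangian, so
\begin{equation}\label{det}
\det\nabla X=\langle\det F_0\rangle=1.
\end{equation}
Let $F_\tau'=\nae(X+\tau\e\chi)=\nabla X+\tau\Lambda\chi$. By the Piola identity in \eqref{piola},
\[
\det F_a-1=\int_0^1\cof F'_\tau:\nae(\e\chi)\,d\tau=\dve\Big(\e\int_0^1(\cof F'_\tau)^T\chi\,d\tau\Big).
\]
We take for $R_a$ the time derivative of the field in parentheses. Then $\partial_tR_a=O(\e)$ in $H^s$.

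For $\e$ small, Proposition \ref{shadow} now applies with $\delta=C\e$. It provides a strong solution of \eqref{NSL} on $[0,T]$. Estimate \eqref{error} follows from \eqref{close}, the embedding $H^{s-1}\subset C^0$ and an integration in time.

\subsection{Uniqueness, and existence for the limit system}

Consider two strong solutions of \eqref{NSL}, and let $V$ be the difference of their velocities. It solves the system of Proposition \ref{base} with $\kappa=0$ and the data \eqref{diff}, read on a single fibre. All the factors multiplying the differences in these data are bounded. So \eqref{b1} and \eqref{hardy} give
\[
\|V\|+\|\nabla V\|\le C\gamma^{-1/2}(\|V\|+\|\nabla V\|).
\]
Taking $\gamma$ large, we get $V=0$. By \eqref{b2}, the pressures then differ by a function of time.

Two regular solutions of \eqref{LIM} on $[0,T]$ therefore satisfy \eqref{error} with the same $X^\e$. The sets $\{(x,x/\e)\}$ become dense in $\T^n\times Y$ as $\e\to0$. It follows that the two solutions have the same $X$ and $F_0$, hence the same $\chi$, and the same $\Pi$ up to a function of time.

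To construct a regular solution, apply Proposition \ref{shadow} with $s=2n+9$, $\xi_a=0$ and $P_a=0$. The only error is $h_a=-\varrho f$, whose norm in $H^s$ tends to zero with $T$. For some $T>0$ and every $\e$, we obtain solutions $(\xi^\e,P^\e)$ with $\xi^\e$ and $\nae\xi^\e$ bounded in $H^s$, and $P^\e$ bounded in $H^{s-1}$. Write
\[
\xi^\e=\langle\xi^\e\rangle+\e\chi^\e,\qquad\text{so that}\qquad\nabla_y\chi^\e=\nae\xi^\e-\nabla_x\xi^\e.
\]
By Poincar\'e's inequality on $Y$, the sequence $\chi^\e$ is bounded in $H^{s-1}$, which embeds compactly in $C^{n+7}$. Along a subsequence, $(x+\langle\xi^\e\rangle,\chi^\e,P^\e)$ converges in $C^{n+7}$ to some $(X,\chi,\Pi)$. Moreover, $\Id+\nae\xi^\e\to F_0$ in $C^1$, whence $\det F_0=1$. Multiplying the momentum equation by $\e$ and passing to the limit gives $\dv_y\Sigma=0$. Averaging it over $Y$ and passing to the limit gives the last equation of \eqref{LIM}. This completes the proof of Theorem \ref{T2}. \qed

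\subsection{Proof of Theorem \ref{T1}}

We first identify \eqref{LIM} with \eqref{macro}--\eqref{micro}. By \eqref{det} and Proposition \ref{homeo}, $X(t)$ is a volume-preserving diffeomorphism. The same proposition, applied to $y\mapsto(\nabla X)^{-1}\Theta$, shows that $\Theta(t,x,\cdot)$ is a volume-preserving bi-Lipschitz homeomorphism. Define
\[
u\circ X=\partial_tX,\quad\bar\rho\circ X=\langle\varrho\rangle,\quad p\circ X=\langle\Pi\rangle,\quad w\circ\Theta=\partial_t\Theta,\quad q\circ\Theta=\Pi.
\]
Since $\partial_t\nabla X=\nabla u(t,X)\nabla X$, the field $w-\nabla u(t,X)z$ is periodic for the lattice $\nabla X\mathbb Z^n$. By \eqref{piola}, the second line of \eqref{LIM} is the Stokes system in \eqref{micro}. The average of $\nu D(w)$ depends linearly on $\nabla u(t,X)$ and vanishes when this matrix is skew-symmetric. This defines $\mathbb A$.

The Cauchy stress in the cell is $\sigma=\Sigma F_0^T=(\nu D(w)-q\,\Id)\circ\Theta$. From $\dv_y\Sigma=0$ we get $\langle\Sigma(\nabla_y\chi)^T\rangle=0$, and so
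\[
\langle\Sigma\rangle=\langle\sigma\rangle\cof\nabla X=\big((\mathbb AD(u)-p\,\Id)\circ X\big)\cof\nabla X.
\]
The last line of \eqref{LIM} is thus the momentum equation in \eqref{macro}. All these steps are reversible. By Theorem \ref{T2}, the regular solutions patch together into a unique maximal one.

Now fix $T<T^*$ and set
\[
\rho^\e\circ X^\e=\varrho(x,x/\e),\qquad u^\e\circ X^\e=\partial_tX^\e,\qquad\pi^\e\circ X^\e=P^\e.
\]
By \eqref{piola}, this is a solution of \eqref{NS}. As $u$ is Lipschitz, \eqref{error} yields $u^\e\circ X^\e=u\circ X+O(\e)=u\circ X^\e+O(\e)$. It also yields the bound on $\nabla u^\e$ and
\[
\big(\mu(\rho^\e)D(u^\e)-\pi^\e\Id\big)\circ X^\e=\sigma(t,x,x/\e)+O(\e).
\]
Finally, if $b$ is piecewise continuous and $\varphi$ is continuous, then
\[
\int b(t,x,x/\e)\,\varphi(t,X^\e)\,dx\,dt\longrightarrow\int\langle b\rangle\,\varphi(t,X)\,dx\,dt.
\]
The choices $b=\varrho$ and $b=\sigma$ give the two weak limits. \qed

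\subsection{Layered mixtures}\label{layers}

Suppose that $\varrho$ and $Y_\pm$ depend on $y$ only through $y_1$. The cell problem can then be solved explicitly. Let $\mu_A=\langle\mu_0\rangle$ and $\mu_H=\langle1/\mu_0\rangle^{-1}$. Given a smooth, causal, divergence-free $u$ with flow $X$, set
\[
L=\nabla u(t,X),\quad E=L+L^T,\quad N=(\nabla X)^{-T}e_1,\quad\mathbf n=N/|N|,\quad\tau=E\mathbf n-(E\mathbf n\cdot\mathbf n)\mathbf n.
\]
Define $a(t,x,y_1)$ by the linear equation
\[
\partial_ta=La+(\mu_H/\mu_0-1)\tau/|N|,\qquad a_{|t=0}=0.
\]
Then $\langle a\rangle=0$, so $a=\partial_{y_1}\chi$ for a periodic $\chi$ with zero mean. Since $\partial_tN=-L^TN$, we also have $a\cdot N=0$. Hence $F_0=(\Id+a\otimes N)\nabla X$ satisfies
\[
\det F_0=1,\qquad(\cof F_0)e_1=N,\qquad\partial_tF_0F_0^{-1}=L+(\mu_H/\mu_0-1)\,\tau\otimes\mathbf n.
\]
With $\Pi=p\circ X+(\mu_0-\mu_A)E\mathbf n\cdot\mathbf n$, the vector $\Sigma e_1=\sigma N$ does not depend on $y$, so $\dv_y\Sigma=0$. Averaging $\sigma$, we find
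\[
(\mathbb AD(u))\circ X=\mu_AE-(\mu_A-\mu_H)(\tau\otimes\mathbf n+\mathbf n\otimes\tau).
\]
This is the director model used for finely layered rocks \cite{MMHD}. If $\mu_0$ depends on $y_1$, then $\mu_H<\mu_A$, and no scalar viscosity law can describe the limit. Moreover, any such $u$ on any interval $[0,T]$ solves the limit system for a suitable smooth causal force. Theorem \ref{T1} thus applies to flows with arbitrarily large strains.

\section{Appendix}

\subsection{Commutator and product estimates}

\begin{proposition}
Let $b$ be causal, let $\gamma\ge1$, and let $\ell\ge n+1$ be an integer. Then
\begin{gather}
\gamma\|b\|_{j-1}\le\|b\|_j,\qquad\gamma\|b\|_j\le\|\partial_tb\|_j,\qquad\|\partial_tb\|_{j-1}\le\|b\|_j,\label{hardy}\\
\|ab\|_j\le C\|a\|_{H^\ell}\|b\|_j\qquad(0\le j\le\ell),\label{product}\\
\gamma^{j-|\alpha|}\|[Z^\alpha,a]b\|_0\le C\|a\|_{H^{\ell+1}}\|b\|_{j-1}\qquad(1\le|\alpha|\le j\le\ell+1).\label{commut}
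\end{gather}
The constants are independent of $\e$, $\gamma$ and $T\le T_0$.
\end{proposition}

\begin{proof}
The second inequality in \eqref{hardy} follows by integrating $\partial_t(e^{-2\gamma t}|b|^2)$ in time, and it also holds on a single fibre. The other two follow from the definition of the norms.

Since $\mathcal O$ has dimension $2n+1$, the product maps $H^i\times H^{i'}$ to $L^2$ when $i,i'\ge0$ and $i+i'\ge n+1$. Also, $\|e^{-\gamma t}b\|_{H^i}\le C\|b\|_i$. Write $\partial=(Z,\Lambda)$ and consider a term $\partial^\beta a\cdot e^{-\gamma t}\partial^{\alpha-\beta}b$ in Leibniz' formula. The choice $(i,i')=(\ell-|\beta|,|\beta|)$ bounds its $L^2$ norm by $C\|a\|_{H^\ell}\|b\|_{|\alpha|}$. If $\beta\ne0$, the choice $(i,i')=(\ell+1-|\beta|,|\beta|-1)$ bounds it by $C\|a\|_{H^{\ell+1}}\|b\|_{|\alpha|-1}$. Multiplying by $\gamma^{j-|\alpha|}$ gives \eqref{product} and \eqref{commut}.
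\end{proof}

We also use the standard fact that, for $\ell\ge n+1$, composition with a smooth function maps bounded subsets of $H^\ell$ to bounded subsets of $H^\ell$.

\subsection{Changes of variables}

\begin{proposition}\label{homeo}
Let $X=x+\xi$, where $\xi$ is continuous on $\T^n$ and $C^1$ up to each side of a smooth hypersurface. If $\det\nabla X>0$ up to each side, then $X$ is a bi-Lipschitz homeomorphism of $\T^n$, and the Lipschitz constant of its inverse is at most $\|(\nabla X)^{-1}\|_{L^\infty}$.
\end{proposition}

\begin{proof}
At a point of the hypersurface, the two limits of $\nabla X$ differ by a matrix of rank at most one. The determinant is affine on the segment joining them, and hence positive on it. By Clarke's inverse function theorem \cite{Clarke}, $X$ is locally bi-Lipschitz. It is therefore a covering map. Being homotopic to the identity, it has one sheet. The bound follows from $\nabla(X^{-1})=(\nabla X)^{-1}\circ X^{-1}$.
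\end{proof}

Let $X$ be Lipschitz, with $F=\nabla X$ and $J=\det F$, and let $U\in H^1(\T^n)$. We have the classical identities
\begin{equation}\label{piola}
\begin{gathered}
\cof F:\nabla U=\dv(\cof F^TU),\\
\cof F:\nabla U=J\,\big(\dv(U\circ X^{-1})\big)\circ X,\qquad\dv\big((\sigma\circ X)\cof F\big)=J\,(\dv\sigma)\circ X.
\end{gathered}
\end{equation}
The first is the Piola identity and needs no invertibility. The other two hold when $X$ is a bi-Lipschitz homeomorphism with $J>0$, the last one in weak form for $\sigma\in L^2$. Applied on the fibres, they also hold for $\nae$ and $\dve$.

\end{document}
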